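\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\def\IN{\mathbb N}
\def\IZ{\mathbb Z}
\def\IQ{\mathbb Q}
\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\ma{\mathcal}
\def\Ran{\IR_{\mathrm{an}}}
\def\Rexp{\IR_{\mathrm{an},\mathrm{exp}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\par\vspace{0.5cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.1cm}\noindent\ignorespaces}
\newcommand{\prf}{\par\vspace{0.1cm}\noindent{\bf Proof:}\par\nopagebreak\vspace{0.1cm}\noindent}
\newcommand{\eop}{\hfill$\Box$\par}
\begin{document}
\begin{center}
{\bf\Large Definable Riemann maps and the monodromy of corners}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.7cm}\noindent{\footnotesize {\bf Abstract.}
For a simply connected domain definable in one of the o-minimal structures $\Ran^K$, we determine when its Riemann map is definable in $\Ran^K$ and when it is definable in $\Rexp$. The answer depends only on the product of the two Schwarz reflections at each corner. This solves, for these structures, a problem raised by Dembner. As an application we obtain semialgebraic domains whose Riemann map is not definable in $\Rexp$.}

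\section*{Introduction}

Complex analysis in o-minimal structures was developed by Peterzil and Starchenko (see [18]), and Bakker, Brunebarbe and Tsimerman [2] have built a category of definable analytic spaces on it. The existence theorems of classical function theory need not hold in this category. In particular, the Riemann mapping theorem fails. Dembner [3] has recently shown that a definable Riemann surface without definable punctures embeds definably into a compact one, for a class of structures that includes $\Ran$ and its expansions $\Ran^K$ by power functions. In his introduction he raises the problem of characterizing the domains that are definably biholomorphic to the disc.

So far there were sufficient conditions. Polygons are covered by the Schwarz--Christoffel formula. Kaiser [9] has proved that the Riemann map of a bounded semianalytic domain is definable in an o-minimal structure if the angles at the singular boundary points are irrational multiples of $\pi$. That structure, constructed in [11], allows divergent asymptotic expansions, so the result does not say what happens in $\Ran^K$ or in $\Rexp$. The asymptotic behaviour of the Riemann map was found by Lehman [13] at analytic corners and by Kaiser and Lehner [10] at analytic cusps.

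We give necessary and sufficient conditions for all domains definable in $\Ran^K$, where $K$ is any subfield of $\IR$. There is no restriction on the angles. Domains that are definable only in larger structures are not treated. To a corner of angle $\pi\theta$ we attach its monodromy, the composition of the Schwarz reflections in its two sides on the Riemann surface of the logarithm. The Riemann map is definable in $\Ran^K$ if and only if at every corner $\theta$ is a nonzero element of $K$ and the monodromy is stable under iteration (Theorem 3.2). It is definable in $\Rexp$ if and only if every monodromy preserves a nonzero convergent differential form (Theorem 3.3). If $K$ consists of algebraic numbers, stability can be replaced by a formal condition (Theorem 3.4). For a subanalytic domain the monodromy is given by a holomorphic germ $T$ in one variable, and the criteria read as follows (Corollary 4.1).
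\begin{center}
\begin{tabular}{l|l}
The Riemann map is definable in & if and only if at every corner\\ \hline
$\Ran$ & $\theta>0$ and $T$ has finite order\\
$\Ran^\IR$ & $\theta>0$ and $T$ is holomorphically linearizable\\
$\Rexp$ & $T$ preserves a nonzero meromorphic $1$-form
\end{tabular}
\end{center}

The idea of studying a pair of analytic arcs through the product of their reflections is classical; see Kasner [12], Pfeiffer [19], Nakai [17], and Ahern and Gong [1]. Our conditions are sufficient by the reflection principle. The main work is to show necessity in $\Rexp$. For this we extend Lehman's expansion to all corners of positive angle and treat cusps separately. Differentiating the expansion with respect to the logarithm alone leads to an invariant formal differential form that is free of logarithms. A valuation theoretic argument, in the manner of Van den Dries, Macintyre and Marker [7], shows that this form converges.

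As an application we show that the Riemann maps of certain domains bounded by two lines and a hyperbola are not definable in $\Rexp$ (Theorem 4.3).

\vspace{0.2cm}\noindent\rule{16cm}{0.01cm}

\noindent{\footnotesize{\itshape 2020 Mathematics Subject Classification:} 03C64, 30C35, 32B20, 37F50\\
{\itshape Keywords and phrases:} O-minimal structure, Riemann mapping theorem, Schwarz reflection, linearization}

\section*{Notations}

The letter $K$ stands for a subfield of $\IR$. The structure $\Ran$ is the real field with the restricted analytic functions. Adding the power functions with exponents in $K$ gives $\Ran^K$, and adding the exponential function gives $\Rexp$. These structures are o-minimal (see [6, 14], and [5] for the general theory), and $\Ran^\IQ$ has the same definable sets as $\Ran$. A compact Riemann surface is viewed as an $\Ran$-definable manifold by means of finitely many relatively compact charts.

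We write $w=x+iy$ and $H_c:=\{w\colon x<-c\}$. A {\bf half-strip} is a set $\{w\in H_c\colon |y|<b\}$. A function on a subset of a half-strip is called definable if it is definable in the coordinates $(e^x,y)$. Estimates with the symbol $O$ refer to $x\to-\infty$ and are uniform for bounded $y$.

For a holomorphic function $g$ we put $\overline{g}(w):=\overline{g(\overline{w})}$, and we call $g$ {\bf real} if $\overline{g}=g$. The $m$-th iterate of a map $\tau$ is written $\tau^m$.

\vspace{0.3cm}\noindent
Throughout, $\Omega$ is a domain in a compact Riemann surface that is definable in $\Ran^K$ and admits a biholomorphic map $f$ onto the unit disc. Such a {\bf Riemann map} is unique up to a M\"obius transformation, so its definability depends only on $\Omega$.

\section{Preparations}

\head{1.1 Definition}
\begin{itemize}
\item[(a)] Let $\widehat{\ma{L}}$ be the ring of formal series $\sum_{\mu\in\IR}P_\mu(w)e^{\mu w}$ with $P_\mu\in\IC[w]$ such that, for every $N$, only finitely many $P_\mu$ with $\mu\leq N$ are nonzero. The $\mu$ with $P_\mu\neq 0$ are the {\bf exponents} of the series and the least of them is its {\bf order}. The series with constant coefficients $P_\mu$ form a field $\widehat{\ma{E}}$.
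\item[(b)] Let $\ma{E}_K\subset\widehat{\ma{E}}$ consist of the series
$$e^{\mu w}F\big(e^{\lambda_1w},\ldots,e^{\lambda_rw}\big)$$
where $\mu\in K$, $\lambda_1,\ldots,\lambda_r\in K_{>0}$ and $F$ is a convergent complex power series. We regard them as holomorphic functions on $H_c$ for large $c$.
\item[(c)] Let $G_K$ be the set of maps $w+g(w)$ with $g\in\ma{E}_K$ and $\ord g\geq 0$.
\end{itemize}

\head{1.2 Remark}
\begin{itemize}
\item[(1)] The set $\mu+\IN_0\lambda_1+\ldots+\IN_0\lambda_r$ has only polynomially many elements below $N$. Hence a series $\sum a_\nu e^{\nu w}$ with exponents in this set lies in $\ma{E}_K$ if and only if $|a_\nu|$ grows at most exponentially in $\nu$. By Dickson's lemma one can take $\mu=0$ if the order is nonnegative. It follows that $\ma{E}_K$ is a field closed under differentiation.
\item[(2)] The field $\ma{E}_K$ is closed under substitution of elements of $G_K$, and $G_K$ is a group under composition. To invert $w+F(e^{\lambda_1w},\ldots,e^{\lambda_rw})$ one solves the equation
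$$Y+F\big(X_1e^{\lambda_1Y},\ldots,X_re^{\lambda_rY}\big)=0$$
for $Y$ by the implicit function theorem. In particular, the maps whose exponents lie in $\IN_0\lambda_1+\ldots+\IN_0\lambda_r$ form a subgroup.
\item[(3)] The elements of $\ma{E}_K$ and the coordinate changes given by $G_K$ are definable in $\Ran^K$ on every half-strip that lies far enough to the left. Conversely, by Miller [14, Proposition 4.5], if $u:(0,\varepsilon)\to\IR$ is definable in $\Ran^K$, then the germ of $u(e^x)$ at $-\infty$ is the restriction of a real element of $\ma{E}_K$.
\end{itemize}

\head{1.3 Definition}
Let $\tau\in G_K$ be such that $\tau-w$ has constant term $\alpha=2\pi i\theta$ with $\theta\in\IR$. We call $\tau$
\begin{itemize}
\item[(a)] {\bf linearizable} if $\Phi\circ\tau=\Phi+\alpha$ for some $\Phi\in G_K$,
\item[(b)] {\bf formally linearizable} if this holds for some $\Phi=w+\hat g$ with $\hat g\in\widehat{\ma{E}}$ and $\ord\hat g\geq 0$,
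\item[(c)] {\bf stable} if there are $c\geq c_0$ such that $\tau-w$ is holomorphic and bounded on $H_{c_0}$ and $\tau^m(H_c)\subset H_{c_0}$ for all $m\in\IN$,
\item[(d)] {\bf integrable} if $(g\circ\tau)\tau'=g$ for some nonzero $g\in\ma{E}_\IR$, that is, if $\tau$ preserves the form $g\,dw$.
\end{itemize}

\noindent
The properties (a), (b) and (d) are invariant under conjugation in $G_K$. The next proof adapts the classical averaging argument for holomorphic germs (compare with [16, \S 11]).

\head{1.4 Proposition}
The map $\tau$ is linearizable if and only if it is stable.
\prf
If $\Phi$ linearizes $\tau$, then $\tau^m=\Phi^{-1}(\Phi+m\alpha)$. Since $\Phi-w$ and $\Phi^{-1}-w$ are bounded on some $H_c$, the map $\tau$ is stable.

Let $\tau$ be stable and let $\Lambda\subset K_{\geq 0}$ be a finitely generated monoid that contains the exponents of $\tau-w$. The function $\delta_m:=\tau^m-w-m\alpha$ is holomorphic and bounded on $H_c$. Far to the left it is given by a series $\sum a_{m,\mu}e^{\mu w}$ with exponents in $\Lambda\setminus\{0\}$. For a function $u$ on a vertical line let $\mathrm{M}(u):=\lim_{L\to\infty}\frac{1}{2L}\int_{-L}^Lu(x+iy)\,dy$. For every $\mu\in\IR$ we have
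$$\mathrm{M}\big(\delta_me^{-\mu w}\big)=a_{m,\mu}$$
on lines far to the left, hence by Cauchy's theorem on all vertical lines in $H_c$. On the line $x=-c-1$ we have $\re\delta_m\leq A:=c+1-c_0$. Since $a_{m,\nu}=0$ for $\nu\leq 0$, we get there for $\mu>0$
$$|a_{m,\mu}|\,e^{-\mu(c+1)}=2\big|\mathrm{M}\big((A-\re\delta_m)e^{-i\mu y}\big)\big|\leq 2\,\mathrm{M}(A-\re\delta_m)=2A.$$
So on $H_{c+2}$ all series $\delta_m$ are dominated by the convergent series $2A\sum_{\mu\in\Lambda}e^{-\mu}$. Therefore a subsequence of $\Phi_n:=w+\frac1n\sum_{m=0}^{n-1}\delta_m$ converges, coefficientwise and uniformly on $H_{c+2}$, to some $\Phi\in G_K$. From $\Phi_n\circ\tau=\Phi_n+\alpha+\delta_n/n$ we conclude that $\Phi\circ\tau=\Phi+\alpha$.
\eop

\head{1.5 Proposition}
Suppose that $K$ consists of algebraic numbers and that $\theta\in K$. If $\tau$ is formally linearizable, then it is linearizable.
\prf
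We use the following theorem of R\"ussmann [21] (see also Raissy [20]). Let $T$ be a biholomorphic germ of $(\IC^r,0)$ with linear part $\mathrm{diag}(\rho_1,\ldots,\rho_r)$. Suppose that there are $\kappa,\beta>0$ such that $|\rho^n-\rho_j|\geq\kappa|n|^{-\beta}$ for all $j$ and all $n\in\IN_0^r$ with $|n|\geq 2$ and $\rho^n\neq\rho_j$. If $T$ is formally conjugate to its linear part, then it is holomorphically conjugate to it.

Write $\tau=w+A(X(w))$ with a convergent power series $A$ and $X(w)=(e^{\lambda_1w},\ldots,e^{\lambda_rw})$. We may take $\lambda_1,\ldots,\lambda_r$ linearly independent over $\IQ$. Indeed, inside their $\IQ$-span the given exponents lie in a simplicial cone spanned by positive numbers, and we divide these numbers by a suitable integer. Let $\Lambda:=\sum_j\IN_0\lambda_j$.

First we find a formal linearization with exponents in $\Lambda$. Suppose that $\tau-w-\alpha$ has the leading term $ae^{\mu w}$, and let $w+\sum b_\nu e^{\nu w}$ be any formal linearization. Comparing the coefficients of $e^{\mu w}$ gives $a+b_\mu(e^{\mu\alpha}-1)=0$. So conjugation by $w+b_\mu e^{\mu w}$ removes the leading term and keeps the exponents in $\Lambda$. Repeating this step yields a linearization $w+B(X(w))$ with a formal power series $B$.

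Let $T_j(X):=X_je^{\lambda_jA(X)}$. Then $T\circ X=X\circ\tau$. As the $\lambda_j$ are independent, we have $A+B\circ T=B+\alpha$ as formal power series. Hence the formal coordinates $X_je^{\lambda_jB(X)}$ linearize $T$. The eigenvalues are $\rho_j=e^{2\pi i\theta\lambda_j}$. They satisfy the required estimate by Liouville's inequality, because the numbers $\theta\lambda_j$ are algebraic. So $T$ is holomorphically conjugate to a unitary map. Thus $\tau$ is stable, and Proposition 1.4 applies.
\eop

\vspace{0.5cm}\noindent
We turn to the domain. Let $p\in\partial\Omega$ and let $z$ be a holomorphic coordinate centered at $p$. Since $|f|$ tends to $1$ at $\partial\Omega$, the maximum principle shows that $\Omega$ contains no punctured neighbourhood of $p$. By cell decomposition in polar coordinates, for small $\varepsilon$ the set $\Omega\cap\{0<|z|<\varepsilon\}$ has finitely many components, each of the form
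$$\big\{se^{i\varphi}\colon 0<s<\varepsilon,\ \varphi_1(s)<\varphi<\varphi_2(s)\big\}$$
with bounded continuous $\Ran^K$-definable functions $\varphi_1<\varphi_2\leq\varphi_1+2\pi$.

\head{1.6 Definition}
The germ at $p$ of such a component is a {\bf corner} of $\Omega$. Its {\bf angle} is $\pi\theta:=\lim_{s\to0}(\varphi_2(s)-\varphi_1(s))$.

In the coordinate $w=\log z$ the two {\bf sides} $\Gamma_1,\Gamma_2$ of the corner are parameterized by $\psi_j(x):=x+i\varphi_j(e^x)$. By Remark 1.2 we have $\psi_j\in G_K$. The Schwarz reflection in $\Gamma_j$ is $\sigma_j(w):=\psi_j\big(\overline{\psi_j^{-1}(w)}\big)$. We call
$$\tau:=\sigma_2\circ\sigma_1\in G_K$$
the {\bf monodromy} of the corner. The constant term of $\tau-w$ is $\alpha=2\pi i\theta$.

\head{1.7 Remark}
\begin{itemize}
\item[(1)] Outside a finite set, $\partial\Omega$ is a regular analytic curve. There we have $\theta=1$ and $\tau=w+2\pi i$. So the conditions in Section 3 concern only finitely many corners.
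\item[(2)] The coordinate change $\psi_1^{-1}$ is definable in $\Ran^K$ and conjugates $\tau$ in $G_K$. In the proofs of Sections 2 and 3 we therefore assume that the corner is the germ at $-\infty$ of
$$S=\big\{w\in H_c\colon 0<y<h(x)\big\},$$
where $h\in\ma{E}_K$ is real and tends to $\pi\theta$. We enlarge $c$ whenever necessary. Now $\sigma_1$ is complex conjugation, and so
\begin{equation}
\overline{\tau}=\tau^{-1}\qquad\mbox{and}\qquad\tau(\overline{w})=w\ \mbox{ for }w\in\Gamma_2.
\end{equation}
\end{itemize}

\head{1.8 Lemma}
After composition with a M\"obius transformation, $f$ extends to a homeomorphism from $S\cup\Gamma_1\cup\Gamma_2\cup\{-\infty\}$ onto a neighbourhood of $0$ in the closed upper half-plane. It sends $-\infty$ to $0$, is positive on $\Gamma_1$ and negative on $\Gamma_2$, and continues conformally across both sides.
\prf
The map $e^{w/2}$ identifies $S$ with a Jordan domain. By Carath\'eodory's theorem there is a conformal map $\phi$ from the upper half of the unit disc onto $S$ that is a homeomorphism of the closures and sends $(-1,0)$, $0$, $(0,1)$ to $\Gamma_2$, $-\infty$, $\Gamma_1$. Since $|f\circ\phi|$ tends to $1$ at $(-1,1)$, the function $f\circ\phi$ continues across this interval by reflection. Its derivative has no zero there, because the upper half-disc is mapped into the unit disc. It remains to map the unit disc onto the upper half-plane so that $f\circ\phi(0)$ goes to $0$. The last assertion follows by reflection as well, since the sides are regular analytic arcs.
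\eop

\vspace{0.5cm}\noindent
When a corner is fixed we normalize $f$ in this way and put $\ell:=\log f$. Then $0<\im\ell<\pi$ on $S$, with boundary values $0$ on $\Gamma_1$ and $\pi$ on $\Gamma_2$.

\head{1.9 Remark}
Let $\ma{M}$ be an o-minimal expansion of $\Ran^K$.
\begin{itemize}
\item[(1)] The map $f$ is definable in $\Ran$ near every point of $\Omega$. By compactness of $\overline{\Omega}$, it is definable in $\ma{M}$ if and only if its germ at every corner is. In this case its boundary values on $\Gamma_1$ are definable too.
\item[(2)] Let $\Xi$ be a nonconstant holomorphic function on an upper half-disc centered at $0$. If $\Xi$ and the germ of $\Xi\circ f$ at a corner are definable in $\ma{M}$, then so is the germ of $f$. Indeed, $\Xi$ has finite fibres by o-minimality. So the graph of $f$ lies in a definable set with finite fibres over $S$. Over each cell of a suitable decomposition of $S$ this set is a disjoint union of graphs of continuous definable functions, and $f$ agrees with one of them by continuity.
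\end{itemize}

\section{Asymptotic expansions at a corner}

For a function $u$ and $\hat u=\sum P_\mu e^{\mu w}\in\widehat{\ma{L}}$ we write $u\sim\hat u$ if $u-\sum_{\mu\leq N}P_\mu e^{\mu w}=O(e^{Nx})$ for every $N$. The series $\hat u$ is determined by the values of $u$ on the real axis. We say that $u$ is {\bf holomorphic on strips} if it is holomorphic on a domain that contains half-strips of every height. For such functions, estimates and expansions can be differentiated and can be composed with elements of $G_K$.

\head{2.1 Lemma}
Let $\theta,\nu>0$ with $\nu\theta\notin\IZ$. Let $u$ be holomorphic on strips with $u=O(|x|)$ and $u(w+2\pi i\theta)-u(w)=O(e^{\nu x})$. Then there are $a_k\in\IC$ with
$$u=\sum_{0\leq k<\nu\theta}a_ke^{kw/\theta}+O(e^{\nu x}).$$
\prf
By rescaling we may assume that $\theta=1$. Let $j(w):=u(w+2\pi i)-u(w)$, and for $k\in\IZ$ let $c_k(x):=\frac{1}{2\pi}\int_0^{2\pi}u(x+iy)e^{-iky}dy$. The Cauchy--Riemann equation and integration by parts give
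$$c_k'(x)=kc_k(x)+\frac{j(x)}{2\pi i}.$$
We integrate this equation from $-\infty$ if $k<\nu$, and from a fixed point $x_0$ if $k>\nu$. With constants $a_k$ and a constant $C$ independent of $k$ we obtain for $x\leq x_0$
\begin{align*}
|c_k(x)-a_ke^{kx}|&\leq \frac{Ce^{\nu x}}{\nu-k}&&\mbox{if }k<\nu,\\
|c_k(x)|&\leq|c_k(x_0)|e^{\nu(x-x_0)}+\frac{Ce^{\nu x}}{k-\nu}&&\mbox{if }k>\nu.
\end{align*}
The bound on $u$ forces $a_k=0$ for $k<0$. By Parseval's identity, $u-\sum_{0\leq k<\nu}a_ke^{kw}$ has $L^2$-norm $O(e^{\nu x})$ on the segment from $x$ to $x+2\pi i$. By the hypothesis on $j$ the same holds on vertical segments of any fixed length. The mean value property turns this into the pointwise estimate.
\eop

\vspace{0.5cm}\noindent
For corners with regular analytic sides the following expansion goes back to Lehman [13].

\head{2.2 Proposition}
Let $\theta>0$. Then $f$ continues to a function that is holomorphic on strips, and $f\sim\hat f$ for some real $\hat f\in\widehat{\ma{L}}$. The leading term of $\hat f$ is a positive constant times $e^{w/\theta}$, and $\hat f\circ\tau=\hat f$.
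\prf
By reflection in $\Gamma_1$, the function $\ell$ extends to $S':=\{w\in H_c\colon|y|\leq h(x)\}$. By (1), the monodromy maps the lower side of $S'$ to the upper side, and
\begin{equation}
\ell\circ\tau=\ell+2\pi i
\end{equation}
holds on the lower side. We have $\tau=w+\alpha+O(e^{\varepsilon x})$ for some $\varepsilon>0$. So for fixed $M$ and far enough to the left, the sets $\tau^m(S')$ with $|m|\leq M$ are the regions between consecutive graphs. Using (2) as a definition, together with Morera's theorem, we continue $\ell$ to a function holomorphic on strips. Its imaginary part is bounded on each half-strip. Hence $\ell'=O(1)$ and $\ell=O(|x|)$.

The function $u:=\ell-w/\theta$ satisfies
$$u(w+\alpha)-u(w)=\ell(w+\alpha)-\ell(\tau(w))=O(e^{\varepsilon x}).$$
By Lemma 2.1 it is a constant plus $O(e^{\nu x})$ for some $\nu>0$.

Suppose now that $\ell=w/\theta+E+u$ with $u=O(e^{\nu x})$, where $E$ is a constant plus a finite sum of terms $P_\mu e^{\mu w}$ with $\mu>0$. Then $u(w+\alpha)-u(\tau(w))=O(e^{(\nu+\varepsilon)x})$. By (2), the function
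$$u\circ\tau-u=2\pi i-(\tau-w)/\theta-E\circ\tau+E$$
has an expansion in $\widehat{\ma{L}}$ with positive exponents. The operator $P\mapsto e^{\mu\alpha}P(w+\alpha)-P(w)$ is surjective on $\IC[w]$. So there is a finite sum $E_1$ with positive exponents such that $u_1:=u-E_1$ satisfies $u_1(w+\alpha)-u_1(w)=O(e^{(\nu+\varepsilon)x})$. By Lemma 2.1 we obtain a representation of $\ell$ of the same kind with $\nu+\varepsilon/2$ in place of $\nu$.

By induction, $\ell\sim w/\theta+a+\sum_{\mu>0}P_\mu e^{\mu w}$. This series is real because $\ell$ is. We exponentiate and use (2).
\eop

\vspace{0.5cm}\noindent
Let $D$ be the derivation of $\widehat{\ma{L}}$ given by $D\big(\sum P_\mu e^{\mu w}\big):=\sum P_\mu'e^{\mu w}$. Its kernel is $\widehat{\ma{E}}$. It commutes with $d/dw$, and it commutes with composition by $\tau$ since $\tau-w\in\widehat{\ma{E}}$.

\head{2.3 Lemma}
Let $\theta>0$. Put $\hat g:=\hat f'$ if $D\hat f=0$, and $\hat g:=\hat f'/D\hat f$ otherwise. Then $\hat g$ is a well-defined nonzero element of $\widehat{\ma{E}}$, and $(\hat g\circ\tau)\tau'=\hat g$.
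\prf
The case $D\hat f=0$ is immediate. Assume that $D\hat f\neq 0$.

Let $\hat u\in\widehat{\ma{L}}$ satisfy $\hat u\circ\tau=\hat u$ and have the leading term $Pe^{\mu w}$. Then $e^{\mu\alpha}P(w+\alpha)=P(w)$. So $\mu\in\IZ/\theta$ and $P$ is constant. Subtracting constant multiples of powers of $\hat f$ one after the other, we see that $\hat u$ is a formal Laurent series in $\hat f$.

This applies to $D\hat f$. So $D\hat f=\chi(\hat f)$ with a nonzero formal Laurent series $\chi$, and $D\hat f$ is a unit of $\widehat{\ma{L}}$. The numerator of $D\hat g$ is
$$(D\hat f)'\,D\hat f-\hat f'\,D^2\hat f=\chi'(\hat f)\,\hat f'\,D\hat f-\hat f'\,\chi'(\hat f)\,D\hat f=0.$$
Finally, $\hat g\,dw$ is invariant under $\tau$ because $\hat f$ and $D\hat f$ are.
\eop

\vspace{0.5cm}\noindent
Next we consider cusps, that is, the case $\theta=0$ (for analytic cusps see [10]). Then $\kappa:=\ord h>0$. For real $g\in\widehat{\ma{E}}$ put
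\begin{equation}
Jg:=\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)!}\,h^{2k+1}g^{(2k)}.
\end{equation}
Since $\ord(Jg-hg)\geq\ord(hg)+2\kappa$, the operator $J$ is a bijection on the real elements of $\widehat{\ma{E}}$. For real $g\in\ma{E}_\IR$, Taylor's formula gives
\begin{equation}
Jg(x)=\im\int_x^{x+ih(x)}g\,dw.
\end{equation}

\head{2.4 Proposition}
Let $\theta=0$ and let $\hat g$ be the real solution of $J\hat g=\pi$. Then $\ord\hat g=-\kappa$, and $\ell'\sim\hat g$ on the real axis.
\prf
The value of the order follows from (3). Let $N>0$, let $g_N$ be the sum of the terms of $\hat g$ with exponent at most $N$, and let $\ell_N$ be a real primitive of $g_N$. The harmonic function $U:=\im(\ell-\ell_N)$ is bounded on $S$, because $g_N=O(1/h(x))$. It vanishes on $\Gamma_1$, and by (4) it is $O(e^{Nx})$ on $\Gamma_2$.

Enlarge $c$ so that $Nh<1$. For large $C$ we have $|U|\leq Ce^{Nx}\cos(Ny)$ at all finite boundary points of $S$. The right side is harmonic. By the maximum principle for bounded harmonic functions the inequality holds on all of $S$.

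Now $U$ continues as an odd function of $y$ to the disc with center $x$ and radius $h(x)/2$. The gradient estimate on this disc gives
$$\ell'(x)-g_N(x)=\frac{\partial U}{\partial y}(x)=O\big(e^{(N-\kappa)x}\big).$$
As $N$ is arbitrary, the assertion follows.
\eop

\vspace{0.5cm}\noindent
It remains to see what definability in $\Rexp$ says about an expansion. Let $\ma{H}$ be the field of germs at $-\infty$ of functions of $x$ that are definable in $\Rexp$. It is an elementary extension of $\Ran^\IR$. Let $v$ be the valuation of $\ma{H}$ whose valuation ring consists of the bounded germs. We call a subfield $F$ with $\IR\subset F\subset\ma{H}$ {\bf closed} if it is closed under all functions definable in $\Ran^\IR$. Its value group $v(F)$ is then a real vector space. We write $F\langle u\rangle$ for the smallest closed subfield containing $F$ and $u$. We need the following three facts, in which $F$ is closed.
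\begin{itemize}
\item[(A)] The dimension of $v(F\langle u\rangle)/v(F)$ is at most $1$ (the Wilkie inequality, Van den Dries [4]).
\item[(B)] If $v(F\langle u\rangle)\neq v(F)$, then $v(u-g)\notin v(F)$ for some $g\in F$ (the valuation property, Van den Dries and Speissegger [8, Section 9]).
\item[(C)] If $F$ contains $x$ and is stable under $\exp$ and $\log$, then $F=\ma{H}$ ([6, Corollary 4.7]).
\end{itemize}
For integer exponents, part (1) of the next result is due to Van den Dries, Macintyre and Marker [7, Section 5]. Towers of fields like the one in the proof are taken from their work.

\head{2.5 Proposition}
Let $u\in\ma{H}$ and $\hat u\in\widehat{\ma{L}}$ with $u\sim\hat u$.
\begin{itemize}
\item[(1)] If $\hat u\in\widehat{\ma{E}}$, then $\hat u\in\ma{E}_\IR$.
\item[(2)] There is $u_D\in\ma{H}$ with $u_D\sim D\hat u$.
\end{itemize}
\prf
Let $F_0:=\IR\langle e^x\rangle$ and $F_{n+1}:=F_n\langle\log_n|x|\rangle$, where $\log_n$ is the $n$-fold logarithm. Thus $F_1=F_0\langle x\rangle$. Call a germ flat if it is $O(e^{Nx})$ for all $N$.

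\vspace{0.2cm}\noindent
{\bf Claim 1:} The $F_n$ are the beginning of a continuous well-ordered chain $(F_\gamma)$ of closed subfields that ends with $\ma{H}$, such that each $F_{\gamma+1}$ is of the form $F_\gamma\langle t\rangle$ and has a larger value group than $F_\gamma$.

\vspace{0.1cm}\noindent
{\bf Proof of Claim 1:} By (A), the values of $e^x,|x|,\ldots,\log_{n-1}|x|$ form a basis of $v(F_n)$. So every positive element of $F_\omega:=\bigcup_nF_n$ is a product of real powers of such germs and of a germ of value $0$. The logarithm of the last factor is given by a restricted analytic function. Hence $F_\omega$ is stable under $\log$.

Let $F_\gamma\neq\ma{H}$ be stable under $\log$. By (C) there is $g\in F_\gamma$ with $t:=e^g\notin F_\gamma$. If $v(t)=v(g_1)$ for a positive $g_1\in F_\gamma$, then $g-\log g_1$ is a bounded element of $F_\gamma$. Its exponential $t/g_1$ then lies in $F_\gamma$, a contradiction. So $v(t)\notin v(F_\gamma)$. By (A), as before, $F_{\gamma+1}:=F_\gamma\langle t\rangle$ is stable under $\log$. At limit ordinals we take unions.
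\hfill$\Box_{\mathrm{Claim\,1}}$

\vspace{0.2cm}\noindent
{\bf Claim 2:} Let $n\in\{0,1\}$. If all partial sums $u_N$ of $\hat u$ lie in $F_n$, then $u-u_*$ is flat for some $u_*\in F_n$.

\vspace{0.1cm}\noindent
{\bf Proof of Claim 2:} Let $\gamma\geq n$ be least such that $F_\gamma$ contains an element $u_*$ with $u-u_*$ flat. Assume that $\gamma>n$. Then $\gamma=\beta+1$, and $F_\beta\langle u_*\rangle=F_\gamma$ by the exchange property of definable closure. By (B) there is $g\in F_\beta$ with $v(u_*-g)\notin v(F_\beta)$. Since $g-u_N\in F_\beta$, we get
$$v(u_*-u_N)=\min\big\{v(u_*-g),v(g-u_N)\big\}\leq v(u_*-g)$$
for all $N$. So $u_*-g$ is flat, which contradicts the choice of $\gamma$.
\hfill$\Box_{\mathrm{Claim\,2}}$

\vspace{0.2cm}\noindent
Part (1) follows from Claim 2 with $n=0$ and Remark 1.2(3).

For (2) we apply Claim 2 with $n=1$. We get a function $\Psi(s,t)$, definable in $\Ran^\IR$, with $\Psi(e^x,x)\sim\hat u$. Write $\hat u=\sum P_\mu e^{\mu w}$, fix $N$, and consider the $F_0$-definable function
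$$R:\ma{H}\to\ma{H},\qquad t\mapsto\Psi(e^x,t)-\sum_{\mu\leq N}P_\mu(t)e^{\mu x}.$$
We have $|R(x)|<e^{Nx}$. As $v(x)\notin v(F_0)$, the interval $[x,x+1]$ of $\ma{H}$ contains no element of $F_0$. By o-minimality, all its points satisfy the same formulas of $\Ran^\IR$ over $F_0$. So $R$ is continuously differentiable on this interval and $|R|<e^{Nx}$ there. If $|R'(x)|>2e^{Nx}$, then this holds on the whole interval, contrary to the mean value theorem. Hence $u_D:=(\partial\Psi/\partial t)(e^x,x)$ has the expansion $D\hat u$.
\eop

\section{Definable Riemann mapping theorems}

\head{3.1 Lemma}
Let $\tau$ be the monodromy of a corner.
\begin{itemize}
\item[(1)] The map $\tau$ is integrable if and only if there is a nonzero $g\in\ma{E}_\IR$ such that the form $g\,dw$ is real along both sides.
\item[(2)] For such $g$ there is a function $\chi$, meromorphic at $0$, with $g=(\chi\circ f)f'$ on $S$.
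\end{itemize}
\prf
(1) The form is real along $\Gamma_1$ if and only if $g$ is real. Let $g$ be real and put $\gamma(x):=x+ih(x)$. The form is real along $\Gamma_2$ if and only if $g(\gamma)\gamma'=g(\overline{\gamma})\overline{\gamma}'$. Since $\gamma=\tau\circ\overline{\gamma}$, by the identity theorem this means that $(g\circ\tau)\tau'=g$. Conversely, if $\tau$ preserves an arbitrary $g\,dw$, then it preserves $\overline{g}\,dw$, because $\overline{\tau}=\tau^{-1}$. So we can replace $g$ by $g+\overline{g}$ or by $i(g-\overline{g})$.

\vspace{0.1cm}\noindent
(2) Let $W$ be the inverse of $f$, defined on an upper half-disc of radius $\rho$, and let $\chi:=(g\circ W)W'$. By Lemma 1.8 and the hypothesis, $\chi$ has real boundary values on $(-\rho,\rho)\setminus\{0\}$. So it extends by reflection to the punctured disc. We have to exclude an essential singularity at $0$.

Since $\im W$ is bounded, we have $|W'(\zeta)|\leq C/\im\zeta$ for $|\zeta|<\rho/2$. Integration along vertical segments gives $|W(\zeta)|\leq C\log(1/\im\zeta)+C$ for $|\zeta|<\rho/4$, with a larger $C$. As $|g(w)|$ grows at most exponentially in $|w|$, enlarging $C$ again we obtain
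$$\log|\chi(\zeta)|\leq C\log\big(1/|\im\zeta|\big)+C$$
near $0$. We average the subharmonic function $\log|\chi|$ over the disc with center $\zeta$ and radius $|\zeta|/2$. This yields $\log|\chi(\zeta)|\leq C\log(1/|\zeta|)+C'$. Hence $\chi$ is meromorphic at $0$.
\eop

\head{3.2 Theorem {\rm (Riemann maps definable in $\Ran^K$)}}
The following are equivalent.
\begin{itemize}
\item[(i)] The Riemann map of $\Omega$ is definable in $\Ran^K$.
\item[(ii)] At every corner, $\theta\in K\setminus\{0\}$ and the monodromy is linearizable.
\item[(iii)] At every corner, $\theta\in K\setminus\{0\}$ and the monodromy is stable.
\end{itemize}
\prf
The equivalence of (ii) and (iii) is Proposition 1.4. By Remark 1.9(1) we can work at a fixed corner.

(i) $\Rightarrow$ (ii): By Remark 1.2(3), the map $f$ agrees on $\Gamma_1$ with a real element of $\ma{E}_K$, of order $\nu\in K$ say. By the identity theorem the two functions agree on $S$. Thus $\ell=\nu w+g$ with a real $g\in\ma{E}_K$ of nonnegative order. Letting $w$ tend to $-\infty$ on $\Gamma_2$, where $\im\ell=\pi$, we find that $\nu\theta=1$. For $w\in\Gamma_2$ we have by (1)
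$$\ell(\tau(\overline{w}))=\ell(w)=\overline{\ell(w)}+2\pi i=\ell(\overline{w})+2\pi i.$$
So $\ell\circ\tau=\ell+2\pi i$, and $\theta\ell\in G_K$ linearizes $\tau$.

(ii) $\Rightarrow$ (i): Let $\Phi\in G_K$ linearize $\tau$. Since $\overline{\tau}=\tau^{-1}$, so does $\overline{\Phi}$. Passing to $(\Phi+\overline{\Phi})/2$, we may assume that $\Phi$ is real. For $w\in\Gamma_2$ we get $\Phi(w)=\Phi(\tau(\overline{w}))=\overline{\Phi(w)}+2\pi i\theta$, that is, $\im\Phi(w)=\pi\theta$. Hence $u:=e^{\Phi/\theta}$ is bounded on $S$ and has real values on both sides. It lies in $\ma{E}_K$ because $1/\theta\in K$. By reflection and Riemann's theorem on removable singularities, $\Xi:=u\circ f^{-1}$ extends holomorphically to a neighbourhood of $0$. So $\Xi$ is definable in $\Ran$ near $0$, and Remark 1.9(2) applies.
\eop

\head{3.3 Theorem {\rm (Riemann maps definable in $\Rexp$)}}
The Riemann map of $\Omega$ is definable in $\Rexp$ if and only if the monodromy of every corner is integrable.
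\prf
Again we fix a corner. Let $\tau$ be integrable and take $g$ and $\chi$ as in Lemma 3.1. By termwise integration, a primitive $\Phi$ of $g$ is a multiple of $w$ plus an element of $\ma{E}_\IR$. A primitive $\Xi$ of $\chi$ on a small upper half-disc is a multiple of $\log\zeta$ plus a function meromorphic at $0$. Both are definable in $\Rexp$, and $\Xi\circ f-\Phi$ is constant. By Remark 1.9(2) the germ of $f$ is definable in $\Rexp$.

Conversely, let $f$ be definable in $\Rexp$. Then the germ of $f$ on $\Gamma_1$ belongs to $\ma{H}$.

Suppose that $\theta>0$, and let $\hat g$ be as in Lemma 2.3. By Propositions 2.2 and 2.5(2), both $\hat f'$ and $D\hat f$ are expansions of elements of $\ma{H}$. Hence so is $\hat g$. By Proposition 2.5(1) we have $\hat g\in\ma{E}_\IR$. So $\tau$ is integrable.

Suppose that $\theta=0$, and let $\hat g$ be as in Proposition 2.4. It is the expansion of $f'/f\in\ma{H}$, so again $\hat g\in\ma{E}_\IR$. By (4), the imaginary part of a real primitive of $\hat g$ equals $\pi$ on $\Gamma_2$. Thus $\hat g\,dw$ is real along both sides, and $\tau$ is integrable by Lemma 3.1(1).
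\eop

\vspace{0.5cm}\noindent
For algebraic exponents and angles, the only obstructions in Theorem 3.2 are cusps and logarithmic terms. No polynomially bounded structure can remove them.

\head{3.4 Theorem}
Suppose that $K$ consists of algebraic numbers and that $\theta\in K$ at every corner. Then the following are equivalent.
\begin{itemize}
\item[(i)] The Riemann map is definable in $\Ran^K$.
\item[(ii)] The Riemann map is definable in some polynomially bounded o-minimal expansion of $\Ran^K$.
\item[(iii)] At every corner, $\theta>0$ and $\hat f\in\widehat{\ma{E}}$.
\item[(iv)] At every corner, $\theta>0$ and the monodromy is formally linearizable.
\end{itemize}
\prf
Since $\Ran^K$ is polynomially bounded [14], (i) implies (ii).

Assume (ii). By Miller [15], every nonzero definable germ at $s=0^+$ is asymptotic to some $as^\mu$ with $a\neq 0$, and $s^\mu$ is definable. We apply this to $f$ on $\Gamma_1$, with $s=e^x$. At a cusp, Proposition 2.4 shows that $|\ell(x)|$ grows exponentially in $|x|$, which is impossible. So $\theta>0$. The leading term of $\hat f$ has a constant coefficient and is definable. Subtracting it and repeating the argument we obtain (iii).

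If (iii) holds, then $\theta\log\hat f$ is a formal linearization of $\tau$. Finally, (iv) implies (i) by Proposition 1.5 and Theorem 3.2.
\eop

\head{3.5 Remark}
Dembner also asks when a definable domain can be embedded definably so that its complement consists of points and discs. For discs with analytic boundary the answer is the same. Let $\Omega$ be any $\Ran^K$-definable domain in a compact Riemann surface. Let $f$ map $\Omega$ biholomorphically onto a domain in a compact Riemann surface whose complement is a finite disjoint union of points and closed discs with regular analytic boundary. Then $f$ extends holomorphically over the punctures of $\Omega$. Along the sides of a corner it approaches a single boundary component, and this is not a point because $f$ is not constant. So the proof of Lemma 1.8 works in a coordinate that straightens this component. Hence Theorems 3.2, 3.3 and 3.4 hold for $f$.

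\section{Subanalytic and semialgebraic domains}

Now let $K=\IQ$, so that $\Omega$ is subanalytic. At a corner, $\varphi_1$ and $\varphi_2$ are convergent power series in $s^{1/q}$ for some $q\in\IN$. We can take $q=1$ if both sides are parts of regular analytic curves through the vertex. With $X:=e^{w/q}$ we have $\tau-w\in\IC\{X\}$. So $\tau$ induces the holomorphic germ
$$T(X):=Xe^{(\tau-w)/q}=e^{2\pi i\theta/q}X+\ldots$$
For $q=1$ this is the composition of the two ordinary Schwarz reflections.

\head{4.1 Corollary}
The Riemann map of a subanalytic domain $\Omega$ is definable
\begin{itemize}
\item[(1)] in $\Ran$ if and only if at every corner $\theta>0$ and $T$ has finite order,
\item[(2)] in $\Ran^\IR$ if and only if at every corner $\theta>0$ and $T$ is holomorphically linearizable,
\item[(3)] in $\Rexp$ if and only if at every corner $T$ preserves a nonzero germ of a meromorphic $1$-form at $0$.
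\end{itemize}
\prf
The monodromy is stable if and only if the iterates of $T$ are defined and uniformly bounded near $0$. This is equivalent to the linearizability of $T$ (see [16, \S 11]), so (2) follows from Theorem 3.2.

If $T$ has finite order, then $\theta$ is rational and the iterates are bounded. Conversely, let $m\theta/q\in\IZ$ with $m\geq 1$ and suppose that $T^m=X+aX^k+\ldots$ with $a\neq 0$ and $k\geq 2$. Then $T^{mn}=X+naX^k+\ldots$, so the iterates are not bounded. This proves (1).

For (3) we use Theorem 3.3. An invariant meromorphic form makes $\tau$ integrable. Conversely, let $\tau$ preserve $g\,dw$ with $0\neq g\in\ma{E}_\IR$. The pullback by $\tau$ respects the classes of the exponents modulo $\IZ/q$. So we may assume that $g=e^{\mu w}G(X)$ with $G$ meromorphic at $0$. If $\mu\in\IZ/q$ we are done. Otherwise termwise integration gives a primitive $\Phi=e^{\mu w}G_1(X)$ of $g$ with $G_1$ meromorphic. The constant $\Phi\circ\tau-\Phi$ has all its exponents in $\mu+\IZ/q$ and is therefore zero. Hence $d\Phi/\Phi$ is a nonzero invariant meromorphic form in $X$.
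\eop

\head{4.2 Example}
Let two regular analytic curves form a corner of angle $\pi/2$, and let $\sigma_1,\sigma_2$ now denote the ordinary reflections in them. The germ $T$ has finite order if and only if $T^2=\mathrm{id}$, that is, $\sigma_1\sigma_2\sigma_1=\sigma_2$. This says that the second curve is symmetric with respect to the first. The curve $x=y^3$ is not symmetric with respect to the real axis. So the Riemann map of $\{x+iy\colon 0<y<1,\ y^3<x<2\}$ is not definable in $\Ran^\IR$.

\vspace{0.5cm}\noindent
At a corner bounded by circles or lines, $T$ is a M\"obius transformation, and condition (3) holds. It can fail as soon as one side is a conic.

\head{4.3 Theorem}
There is $a_0>0$ such that for $0<a<a_0$ the Riemann map of the semialgebraic domain
$$\Omega_a:=\big\{x+iy\colon x>1,\ 0<y<1+a/x\big\}$$
is not definable in $\Rexp$.
\prf
Let $Z$ be the coordinate of the plane and let $0\leq a\leq 1$. The domain has a cusp at $\infty$. Its sides are the real axis and the curve $\psi(t):=t+i(1+a/t)$, and both are regular analytic in the coordinate $1/Z$. Up to inversion, the germ $T$ is $T_a:=\psi\circ\overline{\psi}^{\,-1}$. There are constants $R$ and $C$ independent of $a$, with $R>2C\geq 2$, such that for $|Z|>R$
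\begin{equation}
\big|T_a^{\pm1}(Z)-(Z\pm2i)\big|\leq\frac{Ca}{|Z|},\qquad\big|(T_a^{\pm1})'(Z)-1\big|\leq\frac{Ca}{|Z|^2}.
\end{equation}

Let $J_a$ be the operator (3) with $h=1+a/Z$, acting on formal Laurent series in $1/Z$. It is the identity plus an operator that raises the order in $1/Z$. So it is bijective, and
$$g_a:=J_a^{-1}1=1+\sum_{n\geq 1}c_n(a)Z^{-n}$$
with polynomials $c_n$. We have $g_0=1$.

\vspace{0.2cm}\noindent
{\bf Claim 1:} The series $\dot g:=\sum_{n\geq 1}c_n'(0)Z^{-n}$ diverges.

\vspace{0.1cm}\noindent
{\bf Proof of Claim 1:} Differentiating $J_ag_a=1$ at $a=0$ gives $J_0\dot g=-1/Z$, where $J_0=\sin(\partial)/\partial$ and $\partial=d/dZ$. Write $t/\sin t=\sum b_kt^{2k}$. Then $\dot g=-\sum_k b_k\,(2k)!\,Z^{-2k-1}$. This series diverges because $t/\sin t$ is not entire.
\hfill$\Box_{\mathrm{Claim\,1}}$

\vspace{0.2cm}\noindent
{\bf Claim 2:} There is a constant $C'$ with the following property. If the Riemann map of $\Omega_a$ is definable in $\Rexp$, then $|c_n(a)|\leq C'a(2R)^n$ for all $n\geq 1$.

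\vspace{0.1cm}\noindent
{\bf Proof of Claim 2:} By Corollary 4.1, the germ $T_a$ preserves a nonzero form $g\,dZ$ that is meromorphic at $\infty$. As in Lemma 3.1(1), we may take it real along both sides. By (4), $J_ag$ is then constant. So $g$ is a multiple of $g_a$. Thus $g_a$ converges and $T_a$ preserves $g_a\,dZ$.

Let $V_\pm:=\{Z\colon|Z|>2R,\ \pm\im Z>-1\}$. For $Z\in V_\pm$ and $m\geq 0$ we have $|Z\pm2im|\geq\max\{|Z|,m\}$. By (5) and induction,
$$\big|T_a^{\pm m}(Z)-(Z\pm2im)\big|\leq m/2,\qquad\big|T_a^{\pm m}(Z)\big|\geq\tfrac12\max\{|Z|,m\}.$$
Hence the products
$$P_\pm(Z):=\prod_{m=0}^\infty(T_a^{\pm1})'\big(T_a^{\pm m}(Z)\big)$$
are holomorphic on $V_\pm$, and $|P_\pm-1|\leq C'a$ with $C'$ independent of $a$. For large $Z\in V_\pm$ the invariance gives $g_a(Z)=g_a(T_a^{\pm m}(Z))\,(T_a^{\pm m})'(Z)$. Letting $m\to\infty$ we get $g_a(Z)=P_\pm(Z)$. Both components of $V_+\cap V_-$ are unbounded, so $P_+=P_-$ on them. Therefore $g_a$ extends holomorphically to $|Z|>2R$ with $|g_a-1|\leq C'a$. Cauchy's estimates give the claim.
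\hfill$\Box_{\mathrm{Claim\,2}}$

\vspace{0.2cm}\noindent
If the theorem were false, Claim 2 would apply to a sequence of positive numbers $a$ tending to $0$. This would give $|c_n'(0)|\leq C'(2R)^n$ for all $n\geq 1$, contradicting Claim 1.
\eop

\vspace{1cm}
{\footnotesize\centerline{\bf References}
\begin{itemize}
\item[(1)] P. Ahern, X. Gong: A complete classification for pairs of real analytic curves in the complex plane with tangential intersection. {\it J. Dyn. Control Syst.} {\bf 11} (2005), 1-71.
\item[(2)] B. Bakker, Y. Brunebarbe, J. Tsimerman: o-minimal GAGA and a conjecture of Griffiths. {\it Invent. Math.} {\bf 232} (2023), 163-228.
\item[(3)] S. Dembner: Complex curves in o-minimal geometry. arXiv 2607.08052.
\item[(4)] L. van den Dries: $T$-convexity and tame extensions II. {\it J. Symbolic Logic} {\bf 62} (1997), 14-34.
\item[(5)] L. van den Dries: Tame Topology and O-minimal Structures. Cambridge University Press, 1998.
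\item[(6)] L. van den Dries, A. Macintyre, D. Marker: The elementary theory of restricted analytic fields with exponentiation. {\it Ann. of Math. (2)} {\bf 140} (1994), 183-205.
\item[(7)] L. van den Dries, A. Macintyre, D. Marker: Logarithmic-exponential power series. {\it J. London Math. Soc. (2)} {\bf 56} (1997), 417-434.
\item[(8)] L. van den Dries, P. Speissegger: The field of reals with multisummable series and the exponential function. {\it Proc. London Math. Soc. (3)} {\bf 81} (2000), 513-565.
\item[(9)] T. Kaiser: The Riemann mapping theorem for semianalytic domains and o-minimality. {\it Proc. London Math. Soc. (3)} {\bf 98} (2009), 427-444.
\item[(10)] T. Kaiser, S. Lehner: Asymptotic behaviour of the Riemann mapping function at analytic cusps. {\it Ann. Acad. Sci. Fenn. Math.} {\bf 42} (2017), 3-15.
\item[(11)] T. Kaiser, J.-P. Rolin, P. Speissegger: Transition maps at non-resonant hyperbolic singularities are o-minimal. {\it J. Reine Angew. Math.} {\bf 636} (2009), 1-45.
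\item[(12)] E. Kasner: Conformal geometry. {\it Proceedings of the Fifth International Congress of Mathematicians} (Cambridge, 1912), Vol. 2, 81-87.
\item[(13)] R. S. Lehman: Development of the mapping function at an analytic corner. {\it Pacific J. Math.} {\bf 7} (1957), 1437-1449.
\item[(14)] C. Miller: Expansions of the real field with power functions. {\it Ann. Pure Appl. Logic} {\bf 68} (1994), 79-94.
\item[(15)] C. Miller: Exponentiation is hard to avoid. {\it Proc. Amer. Math. Soc.} {\bf 122} (1994), 257-259.
\item[(16)] J. Milnor: Dynamics in One Complex Variable. Third edition. Princeton University Press, 2006.
\item[(17)] I. Nakai: The classification of curvilinear angles in the complex plane and the groups of $\pm$ holomorphic diffeomorphisms. {\it Ann. Fac. Sci. Toulouse Math. (6)} {\bf 7} (1998), 313-334.
\item[(18)] Y. Peterzil, S. Starchenko: Expansions of algebraically closed fields in o-minimal structures. {\it Selecta Math. (N.S.)} {\bf 7} (2001), 409-445.
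\item[(19)] G. A. Pfeiffer: On the conformal mapping of curvilinear angles. The functional equation $\varphi[f(x)]=a_1\varphi(x)$. {\it Trans. Amer. Math. Soc.} {\bf 18} (1917), 185-198.
\item[(20)] J. Raissy: Brjuno conditions for linearization in presence of resonances. {\it Asymptotics in Dynamics, Geometry and PDEs; Generalized Borel Summation}, Vol. I, 201-218, Edizioni della Normale, Pisa, 2011.
\item[(21)] H. R\"ussmann: Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition. {\it Ergodic Theory Dynam. Systems} {\bf 22} (2002), 1551-1573.
\end{itemize}}
\end{document}
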